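\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}

\title{Instability of roll waves at large Froude number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf MR Subject Classification}: 35B35, 35Q35, 76E17.
\end{center}

\begin{abstract}
We prove that stable roll waves of the St.\ Venant equations disappear at large Froude number $F$. Given $M$, and for $F$ above a threshold depending only on $M$, every roll wave with speed $q$ and viscosity $0\le\nu\le M(q/F)^3$ is spectrally unstable, whatever its period and amplitude. This includes all of Dressler's discontinuous waves. The same holds for arbitrary viscosity if the ratio of maximal to minimal depth is at most $M$. These results confirm numerical findings of Barker, Johnson, Noble, Rodrigues, Yang and Zumbrun. The main difficulty is that the set of waves is not compact. Viscosity may tend to zero or infinity, and the profile may split into a strong shock, a tall crest and an arbitrarily long thin film. We treat vanishing viscosity by a normal family argument and large amplitude by invariant cones.
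\end{abstract}

\section{Introduction}

A uniform sheet of water on an incline loses stability when the Froude number exceeds $2$ \cite{J}, and breaks up into a train of bores called roll waves. In the St.\ Venant model these are periodic traveling waves, discontinuous without viscosity \cite{D} and smooth with it \cite{H}. Johnson, Zumbrun and Noble \cite{JZN} showed that a viscous roll wave with diffusively stable spectrum is nonlinearly stable; see \cite{JNRZ,RZ} for refinements. The question of which roll waves persist thereby became a spectral one.

Near onset there is a band of stable waves \cite{B,BJNRZ1}. At large Froude number, what is known comes mostly from computation. In \cite{BJNRZ1,BJNRZ2}, two limiting problems were derived for $F\to\infty$. All of their computed periodic solutions were unstable, which led the authors to predict that no stable viscous waves survive for large $F$. In the inviscid diagram computed in \cite{JNRYZ}, the stable region closes near $F=16$. One of its boundaries is explicit, but the other is known only numerically. To our knowledge, neither the viscous nor the inviscid observation has been proved.

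Here we prove both, with bounds that are uniform in the period and across the inviscid limit.

\subsection{Equations and assumptions}

In terms of depth $h$ and velocity $u$, the St.\ Venant equations read
\[
h_t+(hu)_x=0,\qquad (hu)_t+\big(hu^2+h^2/2F^2\big)_x=h-|u|u+\nu(hu_x)_x .
\]
Our $F^2$ is the parameter called $F$ in \cite{JZN}. We use mass coordinates, in which, for $\tau=1/h$ and $u>0$,
\begin{equation}\label{sv}
\tau_t=u_x,\qquad u_t+\big(\tau^{-2}/2F^2\big)_x=1-\tau u^2+\nu(\tau^{-2}u_x)_x .
\end{equation}
A \emph{viscous roll wave} is a nonconstant periodic solution $(\bar\tau,\bar u)(x-ct)$ with $\nu,\bar\tau,\bar u>0$. Then $\bar u=q-c\bar\tau$, where $q$ is the speed of the wave in the laboratory frame. Necessarily $c>0$. Indeed, for $c=0$ the profile equation is scalar and of first order, and for $c<0$ its signs at the maximum and minimum of $\bar\tau$ are incompatible.

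Put $\bar\tau=T/q^2$ and $\bar u=qU$. Measure $x-ct$ in units of $c^2/q^2$ and time in units of $c/q^2$, and set
\begin{equation}\label{param}
r=\nu(F/q)^3,\qquad \gamma=c/q^3,\qquad P=(\gamma F)^{-2},\qquad \eta=rP^{3/2}.
\end{equation}
The profile equation becomes
\begin{equation}\label{prof}
\eta(\mu T')'+kT'=g,
\end{equation}
where from now on
\[
h=1/T,\quad U=1-\gamma T,\quad \mu=h^2,\quad a^2=Ph^3,\quad k=1-a^2,\quad g=1-TU^2 .
\]
We write $X$ for the period and $h_-<h_+$ for the extreme depths.

A \emph{Dressler wave} has $\nu=0$ and $c,U>0$. It is the periodic repetition of a smooth solution of $kT'=g$ with $T'<0$ on an interval $[x_-,x_+]$. The functions $k$ and $g$ vanish together at one interior \emph{sonic point} $x=0$. The end states obey the Rankine--Hugoniot condition $\Psi(h_-)=\Psi(h_+)$, where $\Psi(h)=h^{-1}+Ph^2/2$. By \emph{roll wave} we mean a wave of either kind.

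\subsubsection{Linearized equations}

A perturbation proportional to $e^{\sigma t}$, $\sigma\neq0$, can be written in exactly one way as $(w_x,w_t)$, where $w$ is the displacement of fluid particles. In the moving frame, with $D=\sigma-\partial_x$, the linearization of \eqref{sv} is
\begin{equation}\label{eig}
D^2w+\beta Dw-(a^2w')'+U^2w'=\eta D(\mu w')',\qquad \beta=2U(1-U).
\end{equation}
We note that
\begin{equation}\label{gT}
g_T=\beta-U^2=2U-3U^2,\qquad |g_T|\le\min\{1,2U\}.
\end{equation}
For a Dressler wave, the linearized jump conditions at a shock displaced by $-ye^{\sigma t}$ are $[w]=y[T]$ and $[kw'-2\sigma w]=y[g]$. Eliminating $y$, they say that
\begin{equation}\label{N}
N:=(2\sigma+\vartheta)w-kw'\ \text{ is continuous at the shocks},\qquad \vartheta:=[g]/[T].
\end{equation}

\subsubsection{Stability conditions}

A roll wave is \emph{spectrally unstable} if, for some $\Re\sigma>0$ and $|z|=1$, equation \eqref{eig} has a solution $w\not\equiv0$ with $w(x+X)=zw(x)$. For a Dressler wave, $w$ must be smooth up to each side of the shocks and satisfy \eqref{N}. Otherwise we call the wave \emph{spectrally stable}. In the viscous case, instability means that the linearized operator has $L^2(\R)$ spectrum in the open right half-plane \cite{G}, so that condition (D1) of \cite{JZN} fails. In the inviscid case, this is the notion of \cite{N,JNRYZ}, written in mass coordinates.

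\subsection{Main result}

\begin{theorem}\label{main}
For every $M\ge1$ there is a number $F_*$ such that a roll wave with $F\ge F_*$ is spectrally unstable whenever
\begin{enumerate}
\item[\rm(i)] $0\le\nu\le M(q/F)^3$, or
\item[\rm(ii)] $h_+\le Mh_-$.
\end{enumerate}
In particular, all Dressler waves of sufficiently large Froude number are spectrally unstable.
\end{theorem}

\begin{remark}
The families considered in \cite{BJNRZ1,BJNRZ2} have fixed $\nu$ and $q=q_0F^{-\alpha/2}$, $\alpha\ge-2$. For $\alpha=-2$, the number $r=\nu/q_0^3$ is constant. Part (i) then covers every wave, from the Hopf bifurcation to the homoclinic limit. For $\alpha>-2$, part (ii) covers every family that converges to a periodic solution of the limiting problem. The two limiting problems are shown to be unstable in Propositions \ref{meanfield} and \ref{KG}.
\end{remark}

\subsection{Discussion and open problems}

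Three mechanisms are at work. For bounded amplitude and viscosity, friction acts too slowly to affect a single period, and on long scales the wave train is unstable in the same way as uniform flow. For large viscosity the limit is a Klein--Gordon equation, whose waves are modulationally unstable. For large amplitude, a long thin film forms behind each crest. At time frequency $\omega$, the film amplifies disturbances by a power of the amplitude whose exponent grows like $\sqrt\omega$. The crest and the shock can take away only a fixed power.

The limiting problems, and the observation that their instability passes to nearby waves, are due to \cite{BJNRZ1,BJNRZ2}. Our use of Hill's equation follows the Klein--Gordon analysis of \cite{JMMP}, and we use Chicone's criterion \cite{C} and the gap lemma \cite{GZ}. For fixed parameters, the instability of very long viscous waves is known to follow from that of the thin film \cite{G2,BJRZ}. That argument is not uniform in $F$ and does not reach waves of moderate length.

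The theorem has two limitations. Our proof is by contradiction and gives no value for $F_*$. It also leaves one regime open, in which $r$ and $h_+/h_-$ both tend to infinity: any sequence of stable waves with $F\to\infty$ must be of this very viscous, nearly dry kind. We do not know whether such sequences exist.

\section{Profile estimates}\label{s:prof}

Suppose that Theorem \ref{main} is false. For the rest of the paper we fix a sequence of spectrally stable roll waves with $F\to\infty$, all satisfying (i) or all satisfying (ii). We omit the index and pass to subsequences freely. The letters $C$ and $\theta$ and the symbols $\lesssim$, $\asymp$ refer to positive constants independent of the index.

Put $Z=h'$, $K=k/\mu=h^{-2}-Ph$ and $\Sigma=\Psi(h)-\eta Z$. Then \eqref{prof} gives
\begin{equation}\label{Z}
\eta Z'=-KZ-g,\qquad \Sigma'=g,\qquad \Big(\tfrac12\eta Z^2+\int_1^hg\Big)'=-KZ^2 .
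\end{equation}
A viscous profile consists of a \emph{rising arc} from $h_-$ to $h_+$ and a \emph{falling arc} back to $h_-$. For a Dressler wave the falling arc is the shock. The function $K$ vanishes at $h_s=P^{-1/3}$, and the last identity in \eqref{Z} shows that $h_-<h_s<h_+$. We parametrize the rising arc by $[x_-,x_+]$, with $h(0)=h_s$.

Where $U>0$, the function $g$ is negative on a single interval of depths. Its upper end $h_e$ lies in $(4/9,1)$. Since $g(h_-)<0<g(h_+)$, we have $g<0$ on $[h_-,h_e)$ and $g>0$ on $(h_e,h_+]$.

\begin{lemma}\label{P}
We have $P\asymp1$ and $\gamma\to0$. In case {\rm(i)}, $\eta\lesssim1$.
\end{lemma}

\begin{proof}
It suffices to bound $P$. If $\eta=0$, or in case (ii), then $h_s\asymp h_e$. So let $0<r\le M$.

Suppose $h_s\ge2$, so that $\eta\le M$. For $h\le1$ we have $K\ge\frac78h^{-2}$ and $-g\le h^{-1}$, so $Z$ cannot reach $2$ on this part of the rising arc. The energy in \eqref{Z} decreases until $h=h_s$, and $g\ge\frac12$ for $h\ge2$. Hence $h_s-2\le4\eta\le4M$.

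Suppose $P\ge8$, so that $h_s\le\frac12$ and $\gamma\to0$. On the rising arc the energy increases for $h\ge h_s$. So the arc reaches $h=1$, with $\frac12\eta Z^2\ge-\int_{1/2}^1g\ge\theta$. If $Z>1/(P-1)$ at that point, then $Z$ increases forever. Thus $\theta\le MP^{3/2}/(P-1)^2$, which bounds $P$.
\end{proof}

In the rest of this section $\eta\lesssim1$. On any fixed compact set of depths, $K\asymp h_s-h$ and $g\asymp h-h_e$, in the sense that the ratios lie between positive constants. We refer to $x$ as time along the orbit.

\begin{lemma}\label{basic}
{\rm(a)} We have $|h_e-h_s|\lesssim\sqrt\eta$. On the rising arc $Z\lesssim1$, and
\begin{equation}\label{barriers}
|T'|\le3TU^2\quad\text{if }h\le h_s/2,\qquad Z\le 2/(Ph)\quad\text{if }h\ge2h_s .
\end{equation}
{\rm(b)} Within a fixed compact set of depths, either arc crosses an interval of length $A$ in time $\lesssim A+\sqrt\eta$. If $\eta\to0$, the falling arc does so in time $o(1)$.

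\noindent{\rm(c)} If $h_+$ is bounded, then so are $1/h_-$ and $X$.
\end{lemma}

\begin{proof}
For $\eta=0$ everything follows from $Z=-g/K$ and the jump condition. Let $\eta>0$.

(a) If $h\le h_s/2$ and $Z=3hU^2$, then $Z'<0$, while $hU^2$ increases with $h$. If $h\ge2h_s$ and $Z\ge2/(Ph)$, then $Z'>0$, and $Z$ could never return to zero. This proves \eqref{barriers}.

Let $\delta=|h_e-h_s|$. Except for $h$ within $\delta$ of the interval between $h_e$ and $h_s$, we have $|g|\lesssim|K|$. This also holds on the whole side of $h_e$ facing away from $h_s$. Constant barriers, used forward below $h_s$ and backward above it, give $Z\lesssim1$ in these regions, and in particular at $h_e$. The energy identity between $h_e$ and $h_s$ then gives $\delta^2\lesssim\eta$. On the remaining interval, of length $O(\delta)$, we have $|dZ/dh|\lesssim\delta/\eta$ wherever $Z\ge1$. So $Z\lesssim1$ there too.

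(b) Let $y=h-h_e$. For $R$ large, $K\asymp-y$ wherever $|y|\ge R\sqrt\eta$. In this outer zone, follow the arc in the direction of decreasing $|y|$. On the rising arc, $Z$ grows at rate at least $\theta/\sqrt\eta$ as long as $Z\le\theta$. On the falling arc, $|Z|$ always grows at least at this rate. The times spent in the outer zone are therefore $O(A+\sqrt\eta)$ and $O(A^{1/2}\eta^{1/4})$, respectively.

In the inner zone, divide $x$ and $y$ by $\sqrt\eta$. The equation becomes $y''+\kappa(y)y'+\rho(y)y=0$, with $\kappa$ bounded in $C^1$ and $\rho\asymp1$. Suppose that the rescaled time spent in this zone is unbounded. Since $y$ is monotone, there are arbitrarily long intervals on which its oscillation tends to zero. By the equation, $(y,y')\to0$ on the middle part of these intervals. If $\kappa(0)$ has a nonzero limit, the origin is uniformly a sink or a source, and no periodic orbit comes near it. If $\kappa(0)\to0$, then $y$ oscillates, contrary to monotonicity.

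(c) On the falling arc, $T\le\Sigma$. The function $\Sigma$ starts at $\Psi(h_+)$ and increases only while $h>h_e$, which lasts a bounded time. So $T$ is bounded, and (b) bounds $X$.
\end{proof}

\begin{lemma}[Strong shocks]\label{fall}
Suppose $\eta>0$ and $H:=h_+\to\infty$. Measure $x$ from the crest. Let $x_1$, $x_2$, $x_3$ be the first times at which $h=H/2$, $h=h_s/2$ and $T=\Psi(H)/2$. Put
\[
\ell=x_3+1/H,\qquad \zeta(x)=\exp\Big(-\int_0^xK/\eta\Big),\qquad \Omega(x)=\int_0^x\zeta/\mu .
\]
Then $\ell\to0$, $1/h_-\asymp H^2$, and $T\asymp H^2$ on $[x_3,\ell]$. The bound $|T'|\le3TU^2$ holds from time $x_3+1/(2H)$ until $h$ returns to $h_s/2$. Moreover, $\zeta(x)/\zeta(y)\lesssim H^3/\eta$ for $0\le y\le x\le\ell$, and
\begin{equation}\label{Omega}
\Omega(\ell)\asymp H^3,\qquad \int_0^\ell\frac{\min\{1+\Omega,\ \Omega(\ell)-\Omega\}}{\eta\zeta}\,dx\to0 .
\end{equation}
\end{lemma}

\begin{proof}
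On $[0,x_1]$ we have $-K\asymp H$ and $g\asymp1$. Hence $\zeta\ge e^{\theta Hx/\eta}$ and
\[
|Z|=\zeta\int_0^x\frac{g}{\eta\zeta}\asymp\frac{\zeta-1}H .
\]
On the other hand, $\eta|Z|=\Sigma-\Psi(h)\lesssim H^2+x$. So $x_1\lesssim(\eta/H)\log(H/\eta)\to0$. It follows that $\Sigma(x_1)=\Psi(H)+o(1)$, $\eta|Z(x_1)|\asymp H^2$ and $\eta\zeta(x_1)\asymp H^3$. Also $\Omega(x_1)\lesssim1$ and $\int_0^{x_1}dx/(\eta\zeta)\lesssim1/H$.

After $x_1$, as long as $|\Sigma-\Psi(H)|\le1$ and $T\le\Psi(H)/2$, we have $dx\asymp\eta|dh|/H^2$. Since $|g|\le1+T$, the change in $\Sigma$ is then $o(1)$. So $x_3$ exists and tends to zero. On $[x_1,x_2]$ we get $\int|K|\,dx/\eta\lesssim1$. Hence $\eta\zeta\asymp H^3$ there, and $\Omega(x_2)\lesssim H$.

From $x_3$ to the trough, $T\le\Sigma\lesssim H^2$ and $K\asymp H^4$. So $|Z|\lesssim\eta^{-1}H^2e^{-\theta H^4(x-x_3)/\eta}$. After a further time $1/(2H)$, either $0\le T'\le1\le TU^2$, or the trough has been passed and \eqref{barriers} applies. In particular $T\asymp H^2$ up to time $\ell$.

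On $[x_2,\ell]$, $\zeta$ decreases and $\frac78\le k\le1$. Thus
\[
\Omega(\ell)-\Omega(x)=\int_x^\ell K\zeta/k\asymp\eta\big(\zeta(x)-\zeta(\ell)\big).
\]
This gives $\Omega(\ell)\asymp H^3$. The intervals $[0,x_1]$, $[x_1,x_2]$ and $[x_2,\ell]$ contribute $O(1/H)$, $O(H^{-2})$ and $O(\ell)$ to the integral in \eqref{Omega}.
\end{proof}

\begin{lemma}[Vanishing viscosity]\label{canard}
Suppose $0<\eta\to0$ and $h_+-h_-\ge\theta$. Then $P\to1$. On compact subsets of $(\lim h_-,\lim h_+)$, the rising arc satisfies $Z\to h/(h^2+h+1)$ uniformly, and $Z'$ is bounded.
\end{lemma}

\begin{proof}
Both $h_+-h_s$ and $h_s-h_-$ are bounded below. If $h_+\to\infty$, this follows from Lemma \ref{fall}. Otherwise the falling arc takes time $o(1)$, so $\Psi(h_+)-\Psi(h_-)\to0$, and $\Psi$ has its minimum at $h_s$.

Put $\iota=g(h_s)$, $Z_0=(\iota-g)/K$ and $\tilde Z=Z-Z_0$. The functions $Z_0$ and $\partial_hZ_0$ are bounded on $[h_-,h_+]$, so
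\begin{equation}\label{tZ}
\eta Z'=-K\tilde Z-\iota,\qquad \eta\tilde Z'=-K\tilde Z-\iota+O(\eta).
\end{equation}
Suppose $\iota/\eta\to+\infty$. Then $\tilde Z$ starts negative and cannot cross zero. For $h\ge h_s$ we get $\tilde Z'\le-\iota/(2\eta)$ during a time bounded below, which is impossible since $\tilde Z$ is bounded. The case $\iota/\eta\to-\infty$ is excluded in the same way, going backward from the crest. So $\iota=O(\eta)$, and $P\to1$.

The second equation in \eqref{tZ} is damped in the direction of $x=0$. Hence $\tilde Z=O(\eta)$, and so $Z'=O(1)$, on compact sets not containing the depth $1$. For $|h-h_s|\le\delta$ it gives $|\tilde Z|\lesssim\delta+o(1)$, by Lemma \ref{basic}(b). Thus $\tilde Z\to0$ locally uniformly, while $Z_0\to h/(h^2+h+1)$.

Finally, $Z_2=Z'$ solves $\eta Z_2''+KZ_2'+(3K_hZ+g_h)Z_2=O(1)$. The last coefficient tends to $-2$ at $x=0$. The maximum principle therefore bounds $Z_2$ near $x=0$.
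\end{proof}

\section{Spectral preparation}\label{s:prep}

With $V=(w,\phi,s)$ and $\phi=\mu w'$, equation \eqref{eig} is equivalent to
\begin{equation}\label{sys}
w'=\phi/\mu,\qquad \eta\phi'=s+2\sigma w-(K-\eta\sigma)\phi,\qquad s'=g_Tw'-\sigma(\sigma+\beta)w .
\end{equation}
For $\eta>0$, let $\cM(\sigma)$ be the monodromy matrix and $E(\sigma,z)=\det(z-\cM(\sigma))$ the Evans function \cite{G}. The roots $z$ are the \emph{multipliers}.

\begin{lemma}\label{split}
Let $\eta>0$. For large real $\sigma$, one multiplier lies inside the unit circle and two lie outside. For a stable wave the same holds for all $\Re\sigma>0$.
\end{lemma}

\begin{proof}
Let $w(x+X)=zw(x)$ with $|z|=1$. Multiplying \eqref{eig} by $\overline w$ and integrating over a period gives
\[
\sigma^2\|w\|^2+\eta\sigma\int\mu|w'|^2\le C\big(\|w\|^2+\|w'\|^2\big),
\]
with $C$ depending on the wave. So $w=0$ for large $\sigma$. The estimate persists along the linear homotopy from $(a^2,\beta,U^2,\mu)$ to $(0,0,0,1)$. At the end of the homotopy, the exponents $\kappa$ solve $(\sigma-\kappa)(\sigma-\kappa-\eta\kappa^2)=0$, and exactly one is negative. For a stable wave, no multiplier meets the circle in $\Re\sigma>0$.
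\end{proof}

The next lemma lets us detect instability from the multipliers at real $\sigma$ alone, where a maximum principle is available.

\begin{lemma}\label{montel}
Consider a sequence of stable viscous waves. Suppose that for each $\sigma$ in an interval of $(0,\infty)$ they have real multipliers $z$ with
\[
\frac{z-1}{(z+1)X}\to\Gamma(\sigma),
\]
where $\Gamma$ is meromorphic in $\Re\sigma>0$. Then $\Re\Gamma$ does not change sign in this half-plane.
\end{lemma}

\begin{proof}
Suppose $\Gamma>0$ on a subinterval, so that the given multipliers eventually lie outside the circle. For the two outer multipliers $z_j$, the numbers $\Gamma_j=(z_j-1)/((z_j+1)X)$ have positive real part. So the polynomial
\[
\prod_{j=1,2}\Big(t-\frac{1-\Gamma_j}{1+\Gamma_j}\Big)
\]
has its roots in the unit disc, and its coefficients are bounded and analytic in $\Re\sigma>0$. By Montel's theorem, a subsequence converges to a polynomial with roots in the closed disc. One root of the limit is $(1-\Gamma)/(1+\Gamma)$, first on the subinterval and then everywhere by analytic continuation. Hence $\Re\Gamma\ge0$. If $\Gamma<0$ on a subinterval, use the inner multiplier instead.
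\end{proof}

For $\eta=0$, equation \eqref{eig} has a regular singular point at $x=0$, where $k'=g_T<0$. The exponents are $0$ and $1-2\sigma/|k'(0)|$. For $\Re\sigma>-|k'(0)|/2$, Frobenius' method gives an analytic solution $W$ with
\[
W(0)=1,\qquad W'(0)=\tfrac12\big(\sigma+\beta(0)\big).
\]
It is analytic in $\sigma$ and continuous in the parameters. If $\Re\sigma\ge0$ and $\sigma\ne0$, every $C^1$ solution is a multiple of $W$. In the limit $\gamma=0$ we have $k'(0)=-1$. Then, for $\sigma\ge1$, every bounded solution on either side of $0$ is a multiple of $W$.

Let $N_\pm(\sigma)$ be the values of \eqref{N} at $x_\pm$ for $w=W$. A Dressler wave is unstable exactly when $|N_+|=|N_-|$ somewhere in $\Re\sigma>0$. Up to normalization, $N_+-zN_-$ is the Evans--Lopatinsky determinant of \cite{JNRYZ}.

\begin{lemma}\label{dress}
A stable Dressler wave satisfies $|N_-|\le|N_+|$ on $\Re\sigma\ge0$.
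\end{lemma}

\begin{proof}
By connectedness, it suffices to show that $|N_-|<|N_+|$ for large real $\sigma$. The ratio $R=W'/W$ solves
\[
kR'+kR^2+(k'-g_T-2\sigma)R+\sigma(\sigma+\beta)=0 .
\]
Fix $0<\theta<1/(1+\max a)$. For large $\sigma$ we have $kR'>0$ when $R=\sigma$, and $kR'<0$ when $R=\theta\sigma$. Since $k$ has the sign of $-x$, the interval $[\theta\sigma,\sigma]$ traps $R$ as we move away from $x=0$. Hence $N_\pm\asymp\sigma W(x_\pm)$ and $W(x_+)\ge e^{\theta\sigma X}W(x_-)>0$, with constants depending on the wave.
\end{proof}

\section{Waves of bounded amplitude}\label{s:bdd}

In this section $h_+$ and $1/h_-$ are bounded. We reach a contradiction for each possible limit of $\eta$.

\subsection{Moderate viscosity}

Suppose $\eta\to\eta_\infty\in(0,\infty)$. The period is bounded by Lemma \ref{basic}. It is bounded below because the vector field \eqref{Z} is uniformly Lipschitz. So the profiles converge to a periodic, possibly constant, solution with $\gamma=0$, and the Evans functions converge locally uniformly.

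\begin{proposition}\label{meanfield}
Let $\gamma=0$ and $\eta>0$. For every periodic profile, $E$ has a zero with $\Re\sigma>0$ and $|z|=1$.
\end{proposition}

\begin{proof}
Here $\beta=0$ and $g_T=-1$. For small $\sigma$, put $n=s+w$ and $v=w-n/(1-2\sigma)$. Then
\[
v'=\frac\phi\mu+\frac{\sigma^2w}{1-2\sigma},\qquad \eta\phi'=-(K-\eta\sigma)\phi-(1-2\sigma)v,\qquad n'=-\sigma^2w .
\]
The coupling between $(v,\phi)$ and $n$ is $O(\sigma^2)$ in both directions. Therefore
\[
E(\sigma,1+t)=\big(t+\sigma^2X+O(\sigma^3)\big)\big(t^2+e_1t+e_0\big)+O(\sigma^4),
\]
with $e_0$, $e_1$ analytic in $\sigma$. Write this as $t^3+p_2t^2+p_1t+p_0$. Then
\[
p_0=\big(\sigma^2X+O(\sigma^3)\big)e_0+O(\sigma^4),\qquad p_1=e_0+O(\sigma^2).
\]
By Lemma \ref{split}, whose first part applies to any periodic coefficients, no root vanishes identically. So each root has a Puiseux expansion with leading term $C_j\sigma^{m_j}$, $C_j\neq0$.

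Suppose that all $m_j\le1$. Then $p_0$ vanishes to order at most three, so $e_0$ vanishes to order at most one. It follows that $p_1/p_0\sim1/(\sigma^2X)$. But $p_1/p_0$ is minus the sum of the reciprocal roots, which is $O(1/\sigma)$. So some $m_j>1$. Along that branch, $\log|1+t|$ changes sign as $\arg\sigma$ runs through $(-\pi/2,\pi/2)$.
\end{proof}

By Lemma \ref{split} and Hurwitz' theorem, this zero persists for the waves of our sequence, contradicting their stability.

\subsection{Vanishing viscosity}

Suppose $\eta\to0$. By Lemma \ref{basic}, $h_+-h_-\lesssim X\lesssim h_+-h_-+\sqrt\eta$. There are two cases.

If $X\to0$, then $h\to1$, and $k$ and $\eta\mu'=2h(\Psi-\Sigma)$ tend to zero uniformly. In this case we put $\Gamma=\sigma^2/(4\sigma-2)$.

If $X\to X_0>0$, the falling arc takes time $o(1)$. By Lemmas \ref{basic}(b) and \ref{canard}, the rising arc converges to a Dressler profile with $\gamma=0$. For that profile $\vartheta=-1$, and the function $N$ of \eqref{N} satisfies $N'=\sigma^2W$ and $N=-1+O(\sigma)$. In this case we put
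\[
\Gamma=\frac{N_+-N_-}{(N_++N_-)X_0}.
\]

In both cases $\Gamma$ is meromorphic in $\Re\sigma>-\frac12$ and
\begin{equation}\label{Gamma}
\Gamma(\sigma)=-\tfrac12\sigma^2+O(\sigma^3).
\end{equation}
So $\Re\Gamma$ changes sign in $\Re\sigma>0$.

If the waves of the sequence are Dressler waves, their own functions $(N_+-N_-)/((N_++N_-)X)$ converge to $\Gamma$ near $\sigma=0$. For $X\to X_0>0$ this is continuity in the parameters. For $X\to0$ it follows from $N\to2\sigma-1$ and $N'=(\vartheta-g_T)W'+\sigma(\sigma+\beta)W\to\sigma^2$. This contradicts Lemma \ref{dress}. For viscous waves, Lemma \ref{montel} gives a contradiction once we prove the following.

\begin{proposition}
For all but finitely many $\sigma\in[1,2]$, the waves eventually have real multipliers $z$ with $(z-1)/((z+1)X)\to\Gamma(\sigma)$.
\end{proposition}

\begin{proof}
With $n=s-g_Tw$, system \eqref{sys} reads
\begin{equation}\label{An}
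\begin{aligned}
\cA w&:=\eta(\mu w')'+(k-\eta\sigma\mu)w'-(g_T+2\sigma)w=n,\\
n'&=-\big(\sigma(\sigma+\beta)+(g_T)'\big)w .
\end{aligned}
\end{equation}
Here $g_T\to-1$ and $\beta\to0$ uniformly, and $\int_0^X|(g_T)'|\lesssim\gamma(h_+-h_-)=o(X)$. For real $z\ne0$, consider \eqref{An} on $[0,X]$ with the boundary conditions
\begin{equation}\label{bvp}
(w,w')(X)=z\,(w,w')(0),\qquad n(0)=n_0 .
\end{equation}
If the solution with $n_0=1$ has $n(X)=z$, then $z$ is a multiplier.

\emph{Case $X\to0$.} Let $z=e^{\kappa X}$ with $\kappa$ in a bounded set. The function $e^{-\kappa x}w$ is periodic, and it satisfies an equation whose zeroth order coefficient is $1-2\sigma+o(1)$. By the maximum principle, $\sup|w|\lesssim\sup|n|$. So $\sup|n-n_0|\lesssim X\sup|n|$, and \eqref{bvp} is uniquely solvable. For $n_0=1$, the maximum principle gives $w\to1/(1-2\sigma)$ uniformly. Hence
\[
\frac{n(X)-z}{X}\to\frac{\sigma^2}{2\sigma-1}-\kappa ,
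\]
and the intermediate value theorem provides the multiplier.

\emph{Case $X\to X_0>0$.} Take $\sigma$ such that $z_0=N_+/N_-$ is finite and different from $0$ and $\pm1$. Let $z$ be near $z_0$. Choose a smooth $\chi\ge0$ of integral one, supported in the interior of that half of the rising arc on which $k\log|z|<0$. Then $w\exp(-\log|z|\int_0^x\chi)$ has periodic modulus. It satisfies an equation with zeroth order coefficient at most $1-2\sigma+o(1)$. So again $\sup|w|\lesssim\sup|n|$.

Consider a sequence of solutions with $\sup|n|=1$. Along a subsequence, $n$ converges uniformly and $w$ converges weakly. Since $Z$ is bounded on the rising arc, the limits solve
\[
kw'+(1-2\sigma)w=n,\qquad n'=-\sigma^2w
\]
on $(0,x_+)$ and on $(x_+,X_0)$, and $n$ is continuous at $x_+$. Being bounded, $w$ is a multiple of $W$ on the first interval and of its translate on the second. On each interval, $n$ is the same multiple of $-N$. Since $N(0)=2\sigma-1\ne0$ and $N_-\ne0$, the limit is determined by $n(0)$, and it has $n(X_0)=z_0\,n(0)$.

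In particular $n_0$ cannot tend to zero. So \eqref{bvp} is uniquely solvable with a uniform bound, and $n(X)\to z_0$ for $n_0=1$. Thus $n(X)-z$ changes sign near $z_0$.
\end{proof}

\subsection{Large viscosity}

Suppose $\eta\to\infty$, and put $\eps=\eta^{-1/2}$. Replace $x$ by $x/\eps$ and $\sigma$ by $\eps\sigma$. The profile and eigenvalue equations become
\begin{equation}\label{large}
h''=-g-\eps Kh',\qquad D(\mu w')'-U^2w'-\beta Dw=\eps\big(D^2w-(a^2w')'\big).
\end{equation}
They are regular perturbations of
\begin{equation}\label{KGeq}
h''=h^{-1}-1,\qquad \phi''-\sigma\phi'+h^{-2}\phi=0,\qquad w'=\phi/\mu .
\end{equation}

\begin{proposition}\label{KG}
For every nonconstant periodic solution $h$ of \eqref{KGeq}, the Evans function has a zero with $\Re\sigma>0$ and $|z|=1$, $z\neq1$.
\end{proposition}

\begin{proof}
Let $\Phi=h-1-\log h$, and let $X(e)$ be the period at energy $e=\frac12h'^2+\Phi$. The function
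\[
f=\frac{\Phi}{\Phi_h^2}=\int_0^1\frac{t\,h^2}{1-t+th}\,dt
\]
has $f_{hh}>0$. So $2eX'(e)=\int_0^Xf_{hh}h'^2\,dx>0$, by Chicone's formula \cite{C}. (To verify the formula, differentiate $eX=\int_0^X(1+\frac12f_h\Phi_h)h'^2\,dx$ in $e$ and integrate by parts.)

Put $\phi=e^{\sigma x/2}\psi$, so that $\psi''+h^{-2}\psi=\sigma^2\psi/4$. At $\sigma=0$, this equation has the solutions $h'$ and $\partial_eh$. Their Wronskian is one, and $\partial_eh(x+X)=\partial_eh(x)-X'(e)h'(x)$. By variation of constants, the trace of the monodromy matrix is
\[
2-\delta^2\sigma^2+O(\sigma^4),\qquad \delta^2=\tfrac14X'(e)\int_0^Xh'^2\,dx>0 .
\]
So $\phi$ has multipliers with $\log z=(X/2\pm i\delta)\sigma+O(\sigma^2)$. For $z=e^{it}$ and small $t>0$, there is thus a root $\sigma=it/(X/2+i\delta)+O(t^2)$, and its real part is positive.
\end{proof}

If $h_+-h_-$ stays away from zero, Hurwitz' theorem now gives a contradiction.

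It remains to treat $h_+-h_-\to0$. Then $h\to1$, $P\to1$, and $K\to0$ on the orbit. Place the trough at $x=0$. Let $h^0$ be the even solution of $h''=-g$ with the same $\gamma$ and the same minimum. On bounded intervals, $h-h^0=o(\eps)(h_e-h_-)$ in $C^1$. So the two periods differ by $o(\eps)$, and they tend to $2\pi$.

For $h\equiv1$, $P=1$, $\gamma=0$ and $X=2\pi$, the mode $w=e^{ix/2}$ has $z=-1$. By \eqref{large}, it has
\[
\sigma=-\tfrac32i+15\eps+O(\eps^2).
\]
At $\eps=0$ the other two exponents are $0$ and $-2i$, so this is a simple zero of $E(\cdot,-1)$. It therefore continues smoothly in $\eps$, the period and the coefficients of \eqref{sys}. With the even profile $h^0$ and $\eps=0$, the eigenvalue equation is invariant under $(w(x),\sigma)\mapsto(\overline{w(-x)},-\overline\sigma)$. So the continued zero stays on the imaginary axis. Restoring $\eps$, and then replacing $h^0$ by $h$, gives $\Re\sigma=(15+o(1))\eps>0$. This is again a contradiction.

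\section{Waves of large amplitude}\label{s:large}

We now suppose that $\eta\to\eta_\infty\in[0,\infty)$ and $H=h_+\to\infty$, so that $1/h_-\asymp H^2$. By Lemmas \ref{basic} and \ref{canard}, $x_\pm\to\pm\infty$, and the rising arcs converge locally uniformly to a \emph{limit profile} on $\R$. It solves \eqref{Z} with $\gamma=0$ and $\eta=\eta_\infty$, and it rises from $0$ to $\infty$. For $x\le0$ it has $\Sigma=T+O(1)$ and $\Sigma'=1-T$, so that $T\asymp e^{-x}$.

We cut a period into four pieces, using a large constant $L$:
\begin{itemize}
\item the \emph{film} $[x_0,-L]$, where $x_0=x_++\ell-X$ with $\ell$ as in Lemma \ref{fall};
\item the \emph{core} $[-L,L]$;
\item the \emph{crest} $[L,x_+]$;
\item the \emph{shock} $[x_+,x_++\ell]$.
\end{itemize}
For Dressler waves, $\ell=0$. We will follow solutions of \eqref{sys} backward through these pieces. Constants may now depend on $\sigma$, locally uniformly, but the displayed exponents do not. We write $|V|=|w|+|\phi|+|s|$.

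\subsection{The film}

On the film, $TU^2\ge1$ and $|T'|\le3TU^2$. In particular $|U'|\le3U^2$, and
\begin{equation}\label{length}
\int_{x_0}^{-L}U\,dx\ge\int_{x_0}^{-L}\frac{|T'|}{3T}\,dx\ge\frac23\log H-C .
\end{equation}
Put $p=-s-\sigma w$ and $f=T(w'-2\sigma w-s)$. Using \eqref{gT}, and the fact that $1-k$, $\mu$ and $\mu'$ are $O(T^{-2})$, we rewrite \eqref{sys} as
\begin{equation}\label{filmsys}
\begin{aligned}
w'&=\sigma w-p+f/T,\\
p'&=\sigma U^2w+(\sigma+g_T)(p-f/T),\\
\eta\mu f'&=-f+O(T^{-1})(|w|+|p|+|f|).
\end{aligned}
\end{equation}
For $\sigma=i\omega$ with $\omega\ge400$, let $b=\sqrt{-\sigma}$, so that $\Re b=\sqrt{\omega/2}>14$. Define
\[
y_\pm=bUw\mp p,\qquad m=\max\{|y_-|,|f|\},\qquad \|V\|=\max\{m,|y_+|\},
\]
and let $\cC$ be the cone $\{m\le2|y_+|\}$.

\begin{lemma}\label{film}
Let $\sigma=i\omega$, $\omega\ge400$, and let $L$ be large. On the film, $\cC$ is forward invariant, and $|y_+|'\ge2U|y_+|$ in $\cC$. Its complement is backward invariant, and $\|V\|'\le-8U\|V\|$ there. The same holds for the limit profile on $(-\infty,-L]$.
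\end{lemma}

\begin{proof}
We have $|bU'w|\le3U\|V\|$ and $|g_Tp|\le2U\|V\|$. Since $1/T\le UT^{-1/2}$, the terms containing $f/T$ are at most $U\|V\|$ for large $L$. Also $|w|\lesssim T^{1/2}\|V\|$. So \eqref{filmsys} gives
\[
|y_\pm'-(\sigma\pm bU)y_\pm|\le6U\|V\|,\qquad \eta\mu f'=-f+O(T^{-1/2})\|V\| .
\]
In $\cC$, this yields $|y_+|'\ge(\Re b-12)U|y_+|$. Where $m\ge|y_+|$, it yields $m'\le-8Um$ in the sense of Dini derivatives. Indeed, if $m=|y_-|$ we use $\Re b-6>8$. If $m=|f|$, then $|f|'\le-T^2|f|/(2\eta)$, and this case does not occur when $\eta=0$. Both inequalities hold on the boundary of $\cC$, which proves invariance.
\end{proof}

\subsection{The crest}

On the crest, $\Sigma'=g\asymp1$ and $\Sigma=\Psi(h)+O(1)$. So $h^2\asymp x$ and $\int_L^{x_+}h^{-9/4}dx\lesssim1$. Fix $\omega>0$, and put
\[
Y=(Y_1,Y_2)=(\omega w,\ s/a),\qquad e=h^{1/4}\Big(\phi-\frac{s+2\sigma w}K\Big).
\]
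Thus $e=0$ when $\eta=0$. We have $-K\asymp h$, $0\le Z\lesssim1/h$ and $\beta\lesssim1/h$, and
\[
w'=-Y_2/a+O(h^{-9/4})(|Y|+|e|).
\]
Therefore \eqref{sys} becomes
\begin{equation}\label{crestsys}
\begin{aligned}
Y'&=\frac1a\begin{pmatrix}0&-\omega\\-\sigma^2/\omega&-a'\end{pmatrix}Y+O(h^{-9/4})(|Y|+|e|),\\
\eta e'&=|K|e+\eta\,O(h^{3/4})(|Y|+|e|).
\end{aligned}
\end{equation}
For large $L$, the \emph{slow cone} $\{|e|\le|Y|\}$ is backward invariant. Solutions grow at most exponentially while they remain in it. Outside it, $|e|'\ge\theta h|e|$.

Let $\cB=\{|\phi|\le|w|+|s|\}$.

\begin{lemma}\label{crest}
Let $\sigma=i\omega$. In the slow cone, $|Y(x)|\lesssim|Y(L)|$. If $\eta>0$ and $V(x_+)\in\cB$, then $V$ lies in the slow cone on $[L,x_+-1]$, and $|Y(L)|\gtrsim H^{-3/2}|V(x_+)|$.
\end{lemma}

\begin{proof}
For $\sigma=i\omega$, the off-diagonal part of the matrix in \eqref{crestsys} is skew, and $a'\ge0$. So $|Y|'\lesssim h^{-9/4}|Y|$ in the slow cone, which proves the first claim.

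If $V(x_+)\in\cB$, then $|V|\lesssim H^{3/2}|Y|$ and $|e|\lesssim H^{7/4}|Y|$ at $x_+$. Going backward, $|e|$ decays at rate at least $\theta H$ until it equals $|Y|$. During this time its effect on $Y$ is $O(H^{-9/4}H^{7/4}H^{-1})|Y(x_+)|$. So the slow cone is reached within unit time, with $|Y|\ge\frac12|Y(x_+)|$.
\end{proof}

\subsection{The shock}

\begin{lemma}\label{shock}
Let $\eta>0$ and $\sigma=i\omega$ with $\omega\ge400$. Far along the sequence, every solution satisfies $\|V(x_++\ell)\|\lesssim H^3|V(x_+)|$. If $V(x_+)\notin\cB$, then $V(x_++\ell)\in\cC$.
\end{lemma}

\begin{proof}
Measure $x$ from $x_+$ and normalize $|V(0)|=1$. In the notation of Lemma \ref{fall},
\begin{equation}\label{duh}
\phi(x)=e^{\sigma x}\zeta(x)\Big(\phi(0)+\int_0^xe^{-\sigma y}\frac{s+2\sigma w}{\eta\zeta}(y)\,dy\Big).
\end{equation}
Let $\cV(x)=\int_0^x|w'-\phi(0)\zeta/\mu|$. Since $|g_T|\le1$ and $\ell\to0$, we have $|w|+|s|\lesssim1+\Omega+\cV$. By \eqref{duh} and Fubini's theorem,
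\[
\cV(x)\le o(1)\Omega(x)+C\int_0^x(1+\Omega+\cV)(y)\,\frac{\Omega(x)-\Omega(y)}{\eta\zeta(y)}\,dy .
\]
Now
\[
(1+\Omega(y))(\Omega(x)-\Omega(y))\le(1+\Omega(x))\min\{1+\Omega(y),\ \Omega(\ell)-\Omega(y)\}.
\]
So \eqref{Omega} gives $\cV=o(1)(1+\Omega)$. Hence $|w|+|s|\lesssim H^3$ throughout, and
\[
w(\ell)=\phi(0)\Omega(\ell)+o(H^3),\qquad |s(\ell)|\le|\phi(0)|\Omega(\ell)+o(H^3).
\]

By \eqref{duh}, $|f|$ is bounded by a fixed power of $H/\eta$. On the last interval of length $1/(2H)$, system \eqref{filmsys} holds, and it damps $f$ by a factor $e^{-\theta H^3/\eta}$. So $|f(\ell)|\lesssim H^3/T\lesssim H$. This proves the first claim.

If $V(0)\notin\cB$, then $|\phi(0)|\ge\frac12$. So $|w|\asymp H^3$ and $|s|\le2|w|$ at $x=\ell$. There $y_\pm=\pm\sigma w+bUw\pm s$, so both $|y_\pm|$ lie between $(\omega-\sqrt\omega-2)|w|$ and $(\omega+\sqrt\omega+2)|w|$. Thus $V(\ell)\in\cC$.
\end{proof}

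\subsection{The core}

We must show that a solution coming from the crest excites the mode that the film amplifies. We do this first for the limit profile, for which $U=1$ and $g_T=-1$.

Write $\sigma=\frac14-\alpha^2$. As $x\to-\infty$, the $(w,p)$ equations in \eqref{filmsys} have the matrix
\[
B=\begin{pmatrix}\sigma&-1\\\sigma&\sigma-1\end{pmatrix},
\]
with eigenvalues $\kappa=\sigma-\frac12+\alpha$ and $\kappa-2\alpha$. For $\Re\alpha>-\frac34$ there is a solution $J$, analytic in $\alpha$, with
\begin{equation}\label{jost}
(w,p)=e^{\kappa x}\big((1,\tfrac12-\alpha)+O(e^{2x})\big),\qquad f=e^{\kappa x}O(e^x),\qquad x\to-\infty .
\end{equation}
This is the gap lemma of \cite{GZ}, and the proof is short. Remove the factor $e^{\kappa x}$ and integrate from $-\infty$. For bounded unknowns, the last equation in \eqref{filmsys} gives $f=O(e^x)$, and so $f/T=O(e^{2x})$. Since $\|e^{(B-\kappa)t}\|\lesssim e^{3t/2}$ for $t\ge0$, the resulting integral equation is a contraction for $x\le-L$.

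Call a solution of the limit problem \emph{tame} if it grows at most exponentially as $x\to+\infty$ (when $\eta_\infty>0$), or if it is a multiple of $W$ (when $\eta_\infty=0$).

\begin{proposition}\label{choice}
There is an $\omega\ge400$ such that, for $\sigma=i\omega$, no nonzero tame solution lies in $\cC$ on a half-line $(-\infty,-L]$.
\end{proposition}

\begin{proof}
Take $\alpha=\sqrt{1/4-i\omega}$ with $\Re\alpha>0$. By Lemma \ref{film}, a solution lying in $\cC$ on the half-line tends to zero as $x\to-\infty$, and every other solution is unbounded. The solutions tending to zero form at most a line. Otherwise some nonzero combination of them would have $y_+(-L)=0$, and so lie outside $\cC$. Since $\Re\kappa>0$, this line is spanned by $J$. We must therefore find $\omega$ for which $J$ is not tame. We use analytic continuation to $\alpha=-\frac12$, where $\sigma=0$ and the $w$-component of $J$ behaves like $e^{-x}$.

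Let $\eta_\infty=0$. The Wronskian of $J$ and $W$ at $x=-1$ is analytic on the star-shaped domain $\{\Re\alpha>-\frac34,\ \Re\sigma>-\frac12\}$. At $\alpha=-\frac12$ we have $W\equiv1$, so the Wronskian is not zero. Its zeros are therefore isolated, and we can choose $\omega$ to avoid them.

Let $\eta=\eta_\infty>0$, and let $\sigma$ range over a large disc. Solve \eqref{crestsys} backward from the plane $\{e=0\}$ at a far point. At $x=L$ this gives a graph $e=\Theta(\sigma)Y$, with $\Theta$ analytic and $|\Theta|\le1$. Send the far point to infinity and apply Montel's theorem. The solutions issuing from the limit graph remain in the slow cone. Every other solution differs from one of these by a solution with $Y(L)=0$, $e(L)\ne0$, which grows faster than any exponential. So $J$ is tame exactly when the analytic function $e-\Theta Y$, evaluated on $J(L)$, vanishes.

If $J$ were tame for all $\omega\in[400,401]$, it would then be tame for all $\alpha$ near $-\frac12$, with a uniform bound $Ce^{C|x|}$. Put $\rho=\exp\int_0^xK/\eta$. This weight decays faster than any exponential at both ends. Differentiating \eqref{Z} shows that $Z$ solves the equation for $\phi$ at $\sigma=0$, and so
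\[
\big(\eta\rho(Z\phi'-Z'\phi)\big)'=\sigma\rho Z\,(\eta\phi'+2\phi/\mu-\sigma w).
\]
Integrate over $\R$, divide by $\sigma$, and let $\alpha\to-\frac12$. We obtain $\int\rho Z(\eta\phi'+2\phi/\mu)\,dx=0$ for $J$ at $\alpha=-\frac12$. At this value, the same identity gives $Z\phi'=Z'\phi$. So $\phi$ is a multiple of $Z$, and a nonzero one because $w$ is unbounded. But
\[
\int\rho Z\Big(\eta Z'+\frac{2Z}\mu\Big)dx=\int\rho Z^2\Big(\frac2\mu-\frac K2\Big)dx=\frac12\int\rho Z^2\big(3h^{-2}+Ph\big)\,dx>0 .
\]
This contradiction finishes the proof.
\end{proof}

Fix this $\sigma=i\omega$, and then fix $L$.

\begin{lemma}\label{core}
There is an $L_1\ge L$ with the following property, far along the sequence. Let $V\ne0$ be a solution lying in the slow cone on $[L,x_+-1]$; if $\eta=0$, let it be the solution given by $W$. Then $V(-L_1)\notin\cC$ and $|Y(L)|\lesssim\|V(-L_1)\|$.
\end{lemma}

\begin{proof}
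We claim that, for each fixed $L_1\ge L$,
\begin{equation}\label{coreest}
\sup_{[-L_1,L]}|V|\lesssim\|V(-L_1)\| ,
\end{equation}
and that bounded sequences of such solutions have subsequences converging to tame solutions. If $\eta_\infty>0$, or if $\eta=0$ along the sequence, this is continuous dependence on the coefficients.

So let $0<\eta\to0$, and normalize the left side of \eqref{coreest} to be one. The slow cone bounds $V$ on $[L,L+1]$ as well. By Lemma \ref{canard}, $h'$ and $h''$ are bounded. Differentiating \eqref{sys}, we find that $\psi=\phi'$ satisfies
\begin{gather*}
\eta\psi'+(K-\eta\sigma)\psi=O(1),\\
\eta\psi''+(K-\eta\sigma)\psi'+\Big(2K'-\frac{g_T+2\sigma}\mu\Big)\psi=O(1).
\end{gather*}
Fix a small $\delta>0$. The first equation is damped in the direction of $x=0$, and $\psi=O(1/\eta)$ at the two ends. So $\psi$ is bounded on $[-L_1+\delta,L]\setminus(-\delta,\delta)$. In the second equation, the real part of the last coefficient tends to $-1$ at $x=0$. At an interior maximum of $|\psi|$ in $(-\delta,\delta)$ we therefore get
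\[
0\ge\eta|\psi'|^2-\eta\omega|\psi'||\psi|+\tfrac12|\psi|^2-C|\psi| .
\]
So $\psi$ is bounded there too. Hence $w$ converges in $C^1_{\rm loc}(-L_1,L]$, along a subsequence, to a solution of the inviscid equation. The limit must be a multiple of $W$.

If $\|V(-L_1)\|\to0$, then $w$ and $s$ vanish at $-L_1$ in the limit, so this multiple is zero. Near $-L_1$, the damped equation for $\phi$ gives $|\phi|\lesssim|\phi(-L_1)|+\sup(|w|+|s|)$. So $V\to0$ uniformly, contrary to the normalization. This proves the claim.

Now suppose that no $L_1$ works. By Lemma \ref{film}, there are then solutions lying in $\cC$ on $[-L',-L]$ with $L'\to\infty$. Normalize them by $|y_+(-L)|=1$. They are bounded on the film by Lemma \ref{film}, and on the core by \eqref{coreest}. A subsequence converges to a nonzero tame solution lying in $\cC$ on $(-\infty,-L]$. This contradicts Proposition \ref{choice}.
\end{proof}

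\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{P} and \ref{basic}(c), we may assume one of two things. Either $h_+$ and $1/h_-$ are bounded, or $\eta$ is bounded and $H=h_+\to\infty$. The first alternative was excluded in Section \ref{s:bdd}. In the second, take $\sigma=i\omega$ from Proposition \ref{choice}. For $V$ as in Lemma \ref{core}, Lemma \ref{film} and \eqref{length} give
\begin{equation}\label{gain}
V(x_0)\notin\cC,\qquad \|V(x_0)\|\gtrsim H^{16/3}|Y(L)| .
\end{equation}

Suppose that the waves are viscous, and let $0\neq V(x_+)\in\cB$. By Lemma \ref{crest}, \eqref{gain} applies. Lemma \ref{shock} then shows that $V(x_+-X)\in\cB$ and
\[
|V(x_+-X)|\gtrsim H^{-3}\,H^{16/3}\,H^{-3/2}\,|V(x_+)|=H^{5/6}|V(x_+)| .
\]
So for large $H$, the matrix $\cM^{-1}$ based at $x_+$ maps $\cB$ into itself and at least doubles norms there. Consider the sum of the generalized eigenspaces of $\cM$ with $|z|\ge1$. On this space the powers of $\cM^{-1}$ grow at most polynomially, so it meets $\cB$ only at the origin. Since $\cB$ contains the plane $\{\phi=0\}$, the space has dimension at most one. Thus two multipliers lie strictly inside the unit circle. This remains true for nearby $\sigma$ with $\Re\sigma>0$, contradicting Lemma \ref{split}.

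Suppose finally that the waves are Dressler waves, and take $w=W$. Here $N=\vartheta w-s$ with $|\vartheta|\le1$. By Lemma \ref{crest}, $|N_+|\lesssim H^{3/2}|Y(L)|$. At $x_0=x_-$, the solution lies outside $\cC$ and $f$ is negligible, so $\|V\|=|y_-|>2|y_+|$. Hence $|bUw|\ge\frac14\|V\|$ and $|p|\le3|bUw|$. By \eqref{gain},
\[
|N_-|=|(\sigma+\vartheta)w+p|\ge\big(\omega-1-3\sqrt\omega\big)|w|\gtrsim H^{16/3}|Y(L)| .
\]
So $|N_-|>|N_+|$ for large $H$, contradicting Lemma \ref{dress}.
\end{proof}

\end{document}
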